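\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Hypothesis}{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rre}{\operatorname{Re}}
\newcommand{\rim}{\operatorname{Im}}
\newcommand{\rss}{\mathrm{ss}}
\newcommand{\rsu}{\mathrm{su}}
\newcommand{\rp}{\mathrm{p}}
\newcommand{\rlin}{\mathrm{lin}}
\newcommand{\cc}{\mathrm{c.c.}}
\newcommand{\p}{\partial}

\begin{document}

\begin{center}
{\Large\bf Pushed pattern-forming fronts and their snaking\\[2pt] in the Cahn--Hilliard equation}\\[0.15in]
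Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Oscillatory pushed fronts invade an unstable state faster than linear theory predicts and leave a periodic pattern behind. A moving trigger is expected to turn such a front into a snaking family. For the Cahn--Hilliard equation, both the fronts and the snaking have been supported only by computations. We prove that they occur for an open set of double-well potentials, which contains polynomials and comes arbitrarily close to the standard quartic. The potentials are obtained by slightly weakening the instability at amplitudes below a small threshold $\delta$. The selected speed and wavenumber obey a Brunet--Derrida law, with explicit corrections of order $|\log\delta|^{-2}$. For weak cutoffs, the trigger fronts lie on a logarithmic spiral in parameter space. If the potential is continued quadratically at large amplitudes, an open set of initial data, including compactly supported ones, spreads at the speed of the front to the same order. We also construct trigger fronts in the unmodified Cahn--Hilliard equation. No spectral or genericity hypotheses are made. The main tool is a frequency-domain inequality that makes the large-amplitude wake act as a Dirichlet boundary condition on the leading edge.
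\end{abstract}

{\small {\bf Running head:} Pushed fronts in the Cahn--Hilliard equation}

\section{Introduction}

A localized disturbance of an unstable mixture spreads in the form of a front, behind which the mixture separates into a periodic pattern \cite{vS,Sch,AHS}. The wavenumber of this pattern is chosen by the front. One can try to control it with a \emph{trigger}, a parameter step that moves at a prescribed speed and destabilizes the medium as it passes. The outcome depends on the nature of the \emph{free front}, which propagates in the absence of the trigger.

We study these questions for the Cahn--Hilliard equation
\begin{equation}\label{e:ch}
u_t=-(u_{xx}+f(u))_{xx},\qquad x\in\R .
\end{equation}
Its patterns are stationary in the laboratory frame. A pattern-forming front is therefore time-periodic in a co-moving frame, and its profile solves a partial differential equation on a cylinder. There is no comparison principle or gauge symmetry, and the patterns we consider are not small.

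\paragraph{Free Fronts: Pushed and Pulled}
Pulled fronts travel at the linear spreading speed $c_\rlin$. Scheel \cite{Sch} constructed fronts with this speed for $f(u)=u-u^3$ using the Conley index. Pushed fronts are faster and steeper. They are connections of codimension two, so that speed and frequency must be found together with the profile. The pattern-forming examples known to us reduce to ordinary differential equations: the explicit fronts of the cubic-quintic Ginzburg--Landau equation \cite{vSH}, and the FitzHugh--Nagumo fronts of \cite{CS}, whose selection was recently proved in \cite{ACdR}.

Goh and Scheel \cite{GS16} showed that a trigger unfolds a generic oscillatory pushed front into a logarithmic spiral of trigger fronts. They assume the existence of the free front, along with transversality, inclination and Melnikov conditions. For \eqref{e:ch} with a cubic-quintic $f$ they found the spiral numerically, and they list the existence of an oscillatory pushed front in the Cahn--Hilliard equation as an open problem \cite[\S5.1]{GS16}. Triggered pulled fronts were constructed for the complex Ginzburg--Landau equation in \cite{GS14}.

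\paragraph{Cutoffs}
Brunet and Derrida \cite{BD} observed that suppressing growth at amplitudes below $\delta$ changes the speed of a Fisher--KPP front by a multiple of $|\log\delta|^{-2}$, and that the leading edge acquires a sinusoidal envelope. Proofs for scalar second-order equations are in \cite{DPK,BDL,MMQ}. Panja and van Saarloos \cite{PvS} pointed out that the resulting fronts are weakly pushed. We take this mechanism from these works. Their proofs rest on phase planes, variational principles or comparison, and do not apply to \eqref{e:ch}.

\paragraph{Our Contributions}
For $f(u)=u-u^3$ with a cutoff, which may be arbitrarily weak, we prove the following.
\begin{itemize}
\item Oscillatory pushed free fronts exist, with explicit expansions for speed and wavenumber. The fastest one we construct is nondegenerate (Theorem \ref{t:1}).
\item This front is the endpoint of a curve of trigger fronts, which for weak cutoffs is a logarithmic spiral. Without any cutoff, trigger fronts exist at all speeds slightly below $c_\rlin$ (Theorem \ref{t:2}).
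\item Once $f$ is continued linearly outside $[-2,2]$, which does not affect the fronts, an open set of initial data spreads at the pushed speed, up to the accuracy of our expansion (Theorem \ref{t:3}).
\end{itemize}
To our knowledge this is the first proof of pushed invasion, and of the snaking predicted in \cite{GS16}, in a Cahn--Hilliard equation. The particular nonlinearity $u+\gamma u^3-u^5$ simulated in \cite{GS16} is \emph{not} covered, and we do not prove stability.

Technically, we replace spatial dynamics by a coercivity estimate in the critical exponential weight. It is modeled on the circle and Popov criteria of control theory \cite{Kh}. Critical weights were used to bound speeds from above in other equations in \cite{CE,ESvS}. In the wake we use the Lyapunov function of \cite{Sch}.

\paragraph{Outline}
Section \ref{s:ex} gives an example and explains the mechanism. Section \ref{s:form} contains the hypothesis and the main results, which are proved in Section \ref{s:pf}. Section \ref{s:dis} discusses what remains open.

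\section{An example and sketch of main results}\label{s:ex}

\subsection{The quartic potential with a weak cutoff}
For $f(u)=u-u^3$, linear spreading is governed by the double root $\nu_*=-\eta+\ri\kappa$ of the dispersion relation \cite{vS,Sch}, where
\begin{equation}\label{e:const}
\eta^2=\frac{\sqrt7-1}{24},\qquad \kappa^2=3\eta^2+\frac12,\qquad c_*=4\eta(1+8\eta^2),\qquad \omega_*=8\eta\kappa^3,\qquad k_*=\frac{\omega_*}{c_*}.
\end{equation}
To five decimals, $\eta=0.26186$, $\kappa=0.84007$, $c_*=1.62208$, $\omega_*=1.24198$ and $k_*=0.76567$. Our basic example is
\begin{equation}\label{e:example}
f(u)=u-u^3-\theta\delta\arctan(u/\delta),\qquad 0<\theta<1,\quad 0<\delta\ll1 .
\end{equation}
By scaling, its linear spreading speed is $c_\rlin=c_*f'(0)^{3/2}=c_*(1-\theta)^{3/2}$. Our fronts travel at almost $c_*$. For small $\theta$, the nonlinearity is $C^1$-close to the cubic. For $\theta$ close to $1$, the fronts exceed the linear speed by an arbitrarily large factor.

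\subsection{The leading edge}
The following heuristics guide the proof. A front decaying roughly like $\re^{-\eta\xi}$, with $\xi=x-ct$, has amplitude between $1$ and $\delta$ on an interval of length $L=|\log\delta|/\eta$. There $f(u)\approx u$, and the ansatz $u=A(\xi/L)\re^{\nu_*\xi+\ri\omega t}+\cc$ gives
\begin{equation}\label{e:lambda}
-DA''+\lambda A=0,\qquad D:=6+\nu_*^{-2},\qquad \lambda:=L^2\Big(\frac{c-c_*}{\nu_*}-\ri\,\frac{\omega-\omega_*}{\nu_*^2}\Big).
\end{equation}
Note that $\rre D>0$ and $\rim D\ne0$, and that $\lambda\in\C$ determines $(c,\omega)\in\R^2$. If the wake and the cutoff both act as Dirichlet conditions, then $A$ is a multiple of $e_n$ and $\lambda=\lambda_n$, where
\[
e_n(y):=\sqrt2\,\sin(n\pi y)\,\mathbf 1_{(0,1)}(y),\qquad \lambda_n:=-D\pi^2n^2 .
\]
The difficulty is to justify the condition at $y=0$, where the solution is neither small nor known.

\section{Formulation}\label{s:form}

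Fix $\theta\in(0,1)$ and let $f(u)=u-u^3-g(u)$.

\begin{Hypothesis}\label{h:g}
The function $g$ is smooth and odd, and for some $\delta\in(0,1)$,
\[
0\le g'(u)\le\theta\min\{1,\delta^2/u^2\}\quad\text{for all }u,\qquad g'(u)\ge\theta/4\quad\text{for }|u|\le\delta .
\]
We also allow $\delta=0$, which shall mean $g\equiv0$.
\end{Hypothesis}

This includes \eqref{e:example}. We have $|g|\le2\delta$, and $\theta_0:=g'(0)\in[\theta/4,\theta]$ when $\delta>0$. The trigger is the step $\chi=2\cdot\mathbf 1_{\{\xi>X\}}$, ahead of which $u=0$ is stable. The value $X=\infty$ means that there is no trigger. With $\tau=\omega t\in\T=\R/2\pi\mathbb Z$, fronts solve
\begin{equation}\label{e:mtw}
\omega u_\tau=-\big(u_{\xi\xi}+f(u)-\chi u\big)_{\xi\xi}+cu_\xi,\qquad u(\xi,\tau+\pi)=-u(\xi,\tau).
\end{equation}
We write $\mu=(c,\omega)$, $\mu_*=(c_*,\omega_*)$, $k=\omega/c$, and
\[
L:=\min\{|\log\delta|/\eta,\ X\},
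\]
which is always assumed finite. Our fronts will be normalized to sit near $\xi=0$, so that $X$ measures the distance to the trigger. Unless stated otherwise, $o(1)$ refers to $L\to\infty$, and constants and error terms are uniform in $g$, $\delta$ and $X$.

\subsection{Spectral set-up}
Let $d_\ell(\nu;\mu)=\nu^4+\nu^2-c\nu+\ri\ell\omega$. Using \eqref{e:const} and $24\eta^4+2\eta^2=\frac14$, one finds
\begin{equation}\label{e:GY}
d_\ell(\ri s-\eta;\mu_*)=G+\ri Y,\qquad G=(s^2-\kappa^2)^2,\qquad Y=4\eta(s-\kappa)^2(s+2\kappa)+(\ell-1)\omega_* .
\end{equation}
Moreover,
\begin{equation}\label{e:pos}
\inf_{\rre\nu=-\eta}\rre\big(d_\ell(\nu;\mu_*)-b\nu^2\big)=\inf_s\big(G+b(s^2-\eta^2)\big)>0\qquad\text{for }0<b\le4.6 .
\end{equation}
Indeed, for $b=4.6$ the expression increases with $s^2$ and equals $\kappa^4-4.6\eta^2>0$ at $s=0$. Smaller $b$ follow by convex combination with $G\ge0$.

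\begin{Definition}\label{d:front}
A \emph{steep front} is a bounded continuous weak solution of \eqref{e:mtw} such that $\re^{\eta\xi}u\in L^2(\R\times\T)$ and
\[
\sup_\tau|u(\xi,\tau)-u_\rp(\xi+\tau/k)|\to0\quad\text{exponentially as }\xi\to-\infty,
\]
where $u_\rp$ solves $u_\rp''+f(u_\rp)=0$ and has minimal period $2\pi/k$. For $X<\infty$ we call it a \emph{trigger front}. For $X=\infty$ we call it a \emph{pushed free front} if $c>c_\rlin$ and the linearization at $u=0$ in the co-moving frame is exponentially stable in the weight $\re^{\eta\xi}$.
\end{Definition}

The last condition says that decay in this weight is decay along the strong stable subspace, as required in \cite{GS16}. For $\delta>0$ and $\mu$ close to $\mu_*$, both conditions hold automatically, by $c_\rlin\le c_*(1-\theta/4)^{3/2}$ and by \eqref{e:pos} with $b=\theta_0$.

\subsection{Statement of main results}

\begin{Theorem}[Pushed free fronts]\label{t:1}
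Fix $\theta\in(0,1)$ and an integer $n\ge1$. If Hypothesis \ref{h:g} holds with $\delta>0$ sufficiently small, then there is a pushed free front with $|u|<5/4$ and
\begin{equation}\label{e:exp}
c=c_*-\frac{4\kappa^2}{\eta}\,\frac{\pi^2n^2}{L^2}+o(L^{-2}),\qquad
\omega=\omega_*-\Big(\frac{4\kappa^3}{\eta}+12\eta\kappa\Big)\frac{\pi^2n^2}{L^2}+o(L^{-2}).
\end{equation}
For $n=1$ the front is nondegenerate. That is, in the weighted spaces of Section \ref{ss:sector} the linearization of \eqref{e:mtw} is Fredholm of index zero, its kernel is spanned by $u_\xi$ and $u_\tau$, and the derivatives with respect to $c$ and $\omega$ span a complement to its range.
\end{Theorem}

We denote the parameters of the front with $n=1$ by $\mu_\rp=(c_\rp,\omega_\rp)$. Among the roots of $d_1(\nu;\mu_\rp)-\theta_0\nu^2$, let $\nu_\rss$ and $\nu_\rsu$ be those closest to the line $\rre\nu=-\eta$ on its left and on its right. Put $\Delta\nu=\nu_\rss-\nu_\rsu$.

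\begin{Theorem}[Trigger fronts]\label{t:2}
Assume Hypothesis \ref{h:g}.
\begin{enumerate}
\item[(i)] There is $L_0=L_0(\theta)$ such that, for $0\le\delta\le\re^{-\eta L_0}$ and $L_0\le X<\infty$, there is a trigger front whose parameters $\mu(X)$ satisfy \eqref{e:exp} with $n=1$ and are continuous in $X$. If $\delta>0$, then $\mu(X)\to\mu_\rp$ as $X\to\infty$.
\item[(ii)] If $\theta$ is sufficiently small and $0<\delta<\delta_0(\theta)$, then $\rre\Delta\nu<0$, $\rim\Delta\nu\neq0$, and there is an invertible real-linear map $\mc K:\C\to\R^2$ such that
\[
\mu(X)-\mu_\rp=\mc K\big(\re^{\Delta\nu X}\big)+o\big(|\re^{\Delta\nu X}|\big)\qquad\text{as }X\to\infty .
\]
\end{enumerate}
\end{Theorem}

In case (ii) the curve winds infinitely often around $\mu_\rp$. Trigger fronts therefore exist at speeds above $c_\rp$, and at $c=c_\rp$ infinitely many coexist, with distinct wavenumbers.

\begin{Theorem}[Spreading speed]\label{t:3}
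Fix $\theta\in(0,1)$ and $\epsilon>0$, and assume Hypothesis \ref{h:g} with $\delta>0$ sufficiently small. Consider \eqref{e:ch} with $f(u)=u-u\min\{u^2,4\}-g(u)$ and initial data in the space $\{u_0:\re^{\eta x}u_0\in L^2(\R)\}$. Let $c^\pm=c_\rp\pm\epsilon L^{-2}$, so that $c^->c_\rlin$. Then every solution satisfies
\[
\lim_{t\to\infty}\ \sup_{x\ge c^+t}|u(x,t)|=0 .
\]
For an open set of initial data, which contains smooth compactly supported functions,
\[
\liminf_{t\to\infty}\ \sup_{x\ge c^-t}|u(x,t)|>0 .
\]
\end{Theorem}

\begin{Remark}\label{r:open}
All our fronts satisfy $|u|<5/4$, so Theorems \ref{t:1} and \ref{t:2} need Hypothesis \ref{h:g} only on $[-2,2]$: one can multiply $g'$ by an even cutoff function. The function $\frac34\theta\delta\arctan(u/\delta)$ satisfies its inequalities strictly there. The two theorems thus hold on a $C^1$-open set of smooth odd nonlinearities. This set contains polynomials, by the Weierstrass theorem, and has $u-u^3$ in its closure.
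\end{Remark}

\section{Proof of Main Theorems}\label{s:pf}

We proceed as follows.
\begin{itemize}
\item \textbf{Sections \ref{ss:sector}--\ref{ss:lin} (Linear theory):} Show that a bounded nonnegative potential, positive on average outside $(0,L)$, imposes Dirichlet conditions on the envelope.
\item \textbf{Section \ref{ss:ex} (Existence):} Solve a truncated equation by a fixed point argument.
\item \textbf{Sections \ref{ss:amp}--\ref{ss:wake} (The wake):} Remove the truncation and identify the pattern.
\item \textbf{Sections \ref{ss:nd}--\ref{ss:spiral} (Snaking):} Prove nondegeneracy and compute the effect of a distant trigger.
\item \textbf{Section \ref{ss:ivp} (Spreading):} Treat the initial value problem.
\end{itemize}
Throughout, $\lambda$ and $\mu$ are related by \eqref{e:lambda}, and $|\lambda-\lambda_n|\le1$. In particular $\mu-\mu_*=O(L^{-2})$.

\subsection{Weighted set-up and the sector inequality}\label{ss:sector}

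Give $\T$ total measure one. Let $\mc H$ be the space of real $v\in L^2(\R\times\T)$ with $v(\xi,\tau+\pi)=-v(\xi,\tau)$. We write $v=\sum_{\ell\text{ odd}}v_\ell(\xi)\re^{\ri\ell\tau}$ and let $v^\perp$ be the part with $|\ell|\ge3$. Let $P_\mu$ act on $v_\ell$, $\ell>0$, as the Fourier multiplier
\[
p_\ell(\nu;\mu)=-d_\ell(\nu;\mu)/\nu^2,\qquad \nu=\ri s-\eta .
\]
Set $P_*=P_{\mu_*}$, and let $\mc Y$ be its domain, with norm $\|v\|+\|P_*v\|$. By \eqref{e:GY}, at $\mu=\mu_*$,
\begin{equation}\label{e:sym}
|p_1|\ge C^{-1}(s-\kappa)^2,\qquad |p_\ell|\ge C^{-1}\frac{s^4+\ell}{1+s^2}\quad(\ell\ge3).
\end{equation}
Near the double root,
\begin{equation}\label{e:taylor}
p_1(\nu_*+\ri\sigma;\mu)=D\sigma^2+\lambda L^{-2}+O(|\sigma|^3+|\sigma|L^{-2}).
\end{equation}
By \eqref{e:sym}, $|p_\ell(\nu;\mu)-p_\ell(\nu;\mu_*)|\le CL^{-2}(1+|p_\ell(\nu;\mu_*)|)$. Hence $P_\mu$ and its adjoint $P_\mu^*$ have domain $\mc Y$. Since $\sum_\ell\int(s^2+\ell^{1/2})^{-3}ds<\infty$, the H\"older and Hausdorff--Young inequalities give $\mc Y\subset L^2\cap L^6$. The embedding $\mc Y\subset L^2_{\rm loc}$ is compact.

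Let $K=4.55$ and $K'=4.6$. Choose a smooth $\Theta$ with $0\le\Theta'\le1$, $\Theta(z)=z$ for $z\le4.5$, and $\Theta(z)=K$ for $z\ge5$. Put
\[
h(\xi,u)=\int_0^u\Theta\big(3z^2+g'(z)+\chi(\xi)\big)\,dz .
\]
We first solve the truncated equation
\begin{equation}\label{e:trunc}
\omega u_\tau=-\big(u_{\xi\xi}+u-h(\xi,u)\big)_{\xi\xi}+cu_\xi .
\end{equation}
For $v=\re^{\eta\xi}u\in\mc H$, it is equivalent to
\[
\mc F(v,\mu):=P_\mu v+\re^{\eta\xi}h(\xi,\re^{-\eta\xi}v)=0 .
\]
By a \emph{potential} we mean a measurable function $b(\xi,\tau)$, $\pi$-periodic in $\tau$, with $0\le b\le K$.

\begin{Lemma}\label{l:sector}
Let $b$ be a potential, $v\in\mc Y$, and $(P_*+b)v=r$ or $(P_*^*+b)v=r$. Then
\[
\mc E:=\big\||P_*|^{1/2}v\big\|^2+\|P_*v\|^2+\langle bv,v\rangle\le C\|r\|\,(\|v\|+\|r\|).
\]
\end{Lemma}

\begin{proof}
We claim that there is $c_0>0$ such that, at $\mu=\mu_*$, for all $s$ and all odd $\ell>0$,
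\begin{equation}\label{e:circle}
\rre p_\ell+|p_\ell|^2/K'\ge c_0\big(|p_\ell|+|p_\ell|^2\big).
\end{equation}
This holds for large $|s|+\ell$ by \eqref{e:sym}, and near $(\ell,s)=(1,\kappa)$ by \eqref{e:taylor} and $\rre D>0$. It remains to show that the left side is positive for $(\ell,s)\ne(1,\kappa)$. Multiplied by $K'|\nu|^4$, it equals
\[
G\big(G+K'(s^2-\eta^2)\big)+Y(Y+2K'\eta s).
\]
By \eqref{e:pos}, the first term is nonnegative and vanishes only at $s=\pm\kappa$. If $s\ge0$, then $Y\ge0$, with equality only at $(1,\kappa)$, and we are done.

Let $s=-t<0$ and $B=2K'\eta t$. The second term is $-Y(B-Y)$, so we may assume $0\le Y\le B$. Then $Y\ge16\eta\kappa t(2\kappa-t)$. This follows from $(t+\kappa)^2\ge4\kappa t$ if $t\le2\kappa$, and is trivial otherwise. Hence
\[
0\le B-Y\le\eta t\,(9.2-32\kappa^2+16\kappa t).
\]
This forces $t>0.99$ and $B-Y\le13.45\,\eta t(t-0.99)$. Therefore
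\[
Y(B-Y)\le B(B-Y)\le8.5\,t^2(t-0.99).
\]
On the other hand, $t^2-\eta^2\ge0.93\,t^2$ and $G\ge(0.27+1.98(t-0.99))^2\ge2.13\,(t-0.99)$. So the first term is at least $9t^2(t-0.99)$. This proves \eqref{e:circle}.

Now insert $P_*v=r-bv$ and use $\|bv\|^2\le K\langle bv,v\rangle$. For any $\epsilon>0$,
\[
\langle P_*v,v\rangle+\frac{\|P_*v\|^2}{K'}\le\langle r,v\rangle-\Big(1-\frac{(1+\epsilon)K}{K'}\Big)\langle bv,v\rangle+C_\epsilon\|r\|^2 .
\]
Since $K<K'$, the lemma follows from \eqref{e:circle} and Plancherel's theorem. The adjoint has symbol $\bar p_\ell$, which also satisfies \eqref{e:circle}.
\end{proof}

\subsection{Confining potentials}\label{ss:lin}

Define the rescaled envelope and a normalizing functional by
\[
(\mc Rv)(y)=\sqrt{2L}\,\re^{-\ri\kappa Ly}v_1(Ly),\qquad Nv=\int(\mc Rv)\,e_n\,dy\in\C .
\]
Then $\|v\|^2=\|\mc Rv\|^2+\|v^\perp\|^2$. The adjoint of $\mc R$ is the isometry $\mc R^*A=(2L)^{-1/2}A(\xi/L)\re^{\ri(\kappa\xi+\tau)}+\cc$

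A family of potentials, depending on $L$ and possibly on other parameters, is \emph{confining} if the following hold for each $\epsilon>0$, uniformly in the family.
\begin{enumerate}
\item[(B1)] $L\int_{\epsilon L}^{(1-\epsilon)L}\int_\T b\to0$ as $L\to\infty$.
\item[(B2)] For large $L$, $\int_I\int_\T b\ge c_\epsilon>0$ for every interval $I$ of length $4$ outside $(-\epsilon L,(1+\epsilon)L)$.
\end{enumerate}

\begin{Lemma}\label{l:comp}
Consider a sequence with $L\to\infty$, confining potentials $b$, and $\lambda\to\lambda_\infty$. Suppose that $L^2(P_\mu+b)v=r$, with $v$ and $r$ bounded in $\mc H$. Then $\mc E=O(L^{-2})$ and $v^\perp\to0$. Along a subsequence, $\mc Rr\rightharpoonup r_\infty$, and $\mc Rv\to A$ both in $L^2(\R)$ and uniformly. Here $A\in H_0^1(0,1)$ is extended by zero and
\[
-DA''+\lambda_\infty A=r_\infty\quad\text{on }(0,1).
\]
The same holds for $P_\mu^*$, with $D$ and $\lambda_\infty$ conjugated.
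\end{Lemma}

\begin{proof}
Apply Lemma \ref{l:sector} with right-hand side $L^{-2}r-(P_\mu-P_*)v$, whose norm is at most $CL^{-2}(1+\|P_*v\|)$. After absorbing $\|P_*v\|$ we get $\mc E\le CL^{-2}$. By \eqref{e:sym}, $v^\perp\to0$ and $\mc Rv$ is bounded in $H^1(\R)$.

Let $I$ be as in (B2). Since $b\le K$, the integral $\int_I\int_\T b\cos^2(\kappa\xi+\tau+\phi)$ is bounded below, uniformly in $\phi$. Replacing $\re^{-\ri\kappa\xi}v_1$ by its mean over $I$ and using Poincar\'e's inequality, we find
\[
\int_I|v_1|^2\le C_\epsilon\int_I\Big(|(\p_\xi-\ri\kappa)v_1|^2+\int_\T\big(bv^2+|v^\perp|^2\big)\Big).
\]
Summing over $I$ shows that $\mc Rv\to0$ in $L^2$ outside $(-\epsilon,1+\epsilon)$. With Rellich's theorem, this gives the stated convergence and $A\in H_0^1(0,1)$.

Finally, test the equation with $\mc R^*\varphi$, where $\varphi\in C_c^\infty(0,1)$. By (B1),
\[
|L^2\langle bv,\mc R^*\varphi\rangle|^2\le L^2\langle bv,v\rangle\cdot L^2\langle b\mc R^*\varphi,\mc R^*\varphi\rangle\to0 .
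\]
By \eqref{e:taylor}, $L^2P_\mu^*\mc R^*\varphi=\mc R^*(-\bar D\varphi''+\bar\lambda_\infty\varphi)+o(1)$ in $\mc H$. This gives the limit equation.
\end{proof}

\begin{Proposition}\label{p:border}
For a confining family and large $L$, the real-linear operator
\[
\mc B:\mc Y\times\C\to\mc H\times\C,\qquad \mc B(v,z)=\big(L^2(P_\mu+b)v+\mc R^*(ze_n),\ Nv\big),
\]
is invertible, with uniformly bounded inverse.
\end{Proposition}

\begin{proof}
Suppose that $\|v\|_{\mc Y}+|z|=1$ and $\mc B(v,z)\to0$ along a sequence with $L\to\infty$. Lemma \ref{l:comp} yields a limit with $-DA''+\lambda_\infty A+z_\infty e_n=0$ and $\int Ae_n=0$. Since $\lambda_\infty\ne\lambda_j$ for $j\ne n$, expansion in the $e_j$ gives $A=0$ and $z_\infty=0$. As also $\mc E\to0$, we get $\|v\|_{\mc Y}+|z|\to0$, a contradiction. So $\mc B$ is uniformly bounded below.

If $(\psi,\zeta)$ is orthogonal to its range, then $L^2(P_\mu^*+b)\psi+\mc R^*(\zeta e_n)=0$ and $N\psi=0$. In particular $\psi\in\mc Y$. The same argument for the adjoint shows that $(\psi,\zeta)=0$.
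\end{proof}

\subsection{Existence for the truncated equation}\label{ss:ex}

Let $\mc C=\{\|v\|_{\mc Y}\le2\}\times\{|\lambda-\lambda_n|\le1\}$.

\begin{Proposition}\label{p:ex}
For large $L$ there is $(v,\lambda)\in\mc C$ with $\mc F(v,\mu)=0$ and $Nv=1$. Moreover,
\begin{equation}\label{e:close}
|\lambda-\lambda_n|+\|\mc Rv-e_n\|_{L^2\cap L^\infty}+\|v^\perp\|+\|P_*v\|=o(1).
\end{equation}
\end{Proposition}

\begin{proof}
Given $(v,\lambda)\in\mc C$, set $u=\re^{-\eta\xi}v$ and $a=h(\xi,u)/u$, extended continuously to $u=0$. Define
\[
b[v]=\begin{cases}0,&\sqrt L\le\xi\le L-\sqrt L,\\ \max\{a,\theta/4\},&\xi<-\sqrt L\ \text{ or }\ \xi>L+\sqrt L,\\ a,&\text{otherwise,}\end{cases}
\qquad\qquad r[v]=(b[v]-a)v .
\]
These potentials form a confining family. We estimate $r[v]$ in the three regions where it can be nonzero.
\begin{itemize}
\item For $\sqrt L\le\xi\le L-\sqrt L$, we have $|h|\le|u|^3+2\re^{-\eta L}$. So $|r[v]|\le\re^{-2\eta\xi}|v|^3+2\re^{\eta(\xi-L)}$.
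\item For $\xi<-\sqrt L$, we have $a\ge1$ wherever $|u|\ge1$. So $|r[v]|\le\re^{\eta\xi}$.
\item For $\xi>L+\sqrt L$, either $L=X$ and $a\ge2$, or $\delta=\re^{-\eta L}$ and $a\ge\theta/4$ wherever $|u|\le\delta$. In both cases $|r[v]|\le\re^{-\eta(\xi-L)}v^2$.
\end{itemize}
Since $\mc Y\subset L^2\cap L^6$, it follows that $\|r[v]\|\le C\re^{-\eta\sqrt L}$.

Let $(\tilde v,z)$ solve $\mc B(\tilde v,z)=(L^2r[v],1)$ with $b=b[v]$, and consider the map $(v,\lambda)\mapsto(\tilde v,\lambda+z)$. Any limit as $L\to\infty$ given by Lemma \ref{l:comp} satisfies
\[
-DA''+\lambda_\infty A+z_\infty e_n=0,\qquad \int Ae_n=1 .
\]
Thus $A=e_n$ and $\lambda_\infty+z_\infty=\lambda_n$. Hence $(\tilde v,\lambda+z)$ satisfies \eqref{e:close} uniformly on $\mc C$, and $\mc C$ is mapped into itself for large $L$.

In the weak topology, $\mc C$ is convex, compact and metrizable. If $v_j\rightharpoonup v$ in $\mc Y$, then along a subsequence $b[v_j]\to b[v]$ boundedly almost everywhere, and $r[v_j]\rightharpoonup r[v]$. By uniqueness for $\mc B$, the map is weakly continuous. The Schauder--Tychonoff theorem gives a fixed point. There $z=0$ and $(P_\mu+a)v=0$.
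\end{proof}

Since $D\nu_*^2=-4\kappa^2-12\ri\eta\kappa$, the relation $\lambda=\lambda_n+o(1)$ is exactly \eqref{e:exp}.

\subsection{Amplitude bounds}\label{ss:amp}

Write $[u]_\xi$ for the norm in $L^2((\xi-2,\xi+2)\times\T)$. We use two standard facts.
\begin{enumerate}
\item[(R)] If $\omega u_\tau+u_{\xi\xi\xi\xi}-cu_\xi=(au)_{\xi\xi}$ with $|a|\le K$, then interior parabolic $L^q$ estimates bound H\"older norms of $u$ and $u_\xi$, and the $L^2$ norm of $u_{\xi\xi}$, on $(\xi-1,\xi+1)\times\T$ by $C[u]_\xi$. This applies to solutions of \eqref{e:trunc}. For $\xi<X-2$ it also applies to their $\xi$-derivatives, so one more derivative is controlled uniformly. There, bounded solutions are smooth, with bounds on higher derivatives that depend on $g$.
\item[(M)] If a multiplier $M$ has a symbol that is holomorphic and bounded, uniformly in $\ell$, in a strip of half-width $\beta_0$ around the line on which it is defined, then $[Mw]_j\le C\sum_{i\in\mathbb Z}\re^{-\beta_0|i-j|}[w]_i$. This is Plancherel's theorem in the weights $\re^{\pm\beta_0\xi}$.
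\end{enumerate}

Let $u=\re^{-\eta\xi}v$ be given by Proposition \ref{p:ex}. We claim that
\begin{equation}\label{e:bdd}
|u|\le C\min\{1,\re^{-\eta\xi}\}.
\end{equation}
The second bound follows from (R). For the first, write the equation as $(P_\mu+K)v=\re^{\eta\xi}(Ku-h)$, and note that $|Ku-h|\le C$. The harmonic function $\rre(d_\ell-K\nu^2)$ is positive on $\rre\nu=-\eta$, by \eqref{e:pos}, and on the imaginary axis except at $\nu=0$, where $d_\ell=\ri\ell\omega\ne0$. By the minimum principle, $d_\ell-K\nu^2$ has no zeros in $-\eta\le\rre\nu\le0$. So $(p_\ell+K)^{-1}$ is holomorphic and bounded in a slightly larger strip. Decomposing $Ku-h$ into compactly supported pieces and applying (M) on the imaginary axis gives $[u]_\xi\le C$. Now (R) proves \eqref{e:bdd}.

For $\xi<X$, let $F(u)=\int_0^u(z-h(z))\,dz$, and introduce
\[
m=-(u_{\xi\xi}+F'(u)),\qquad J=m_\xi,\qquad \mc D=\omega\p_\tau-c\p_\xi .
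\]
Then
\begin{equation}\label{e:mJ}
\mc Du=J_\xi,\qquad \mc Dm=-(J+J_{\xi\xi})_\xi+h'(u)J_\xi .
\end{equation}
The Lyapunov function of \cite{Sch} takes the form
\begin{equation}\label{e:I}
\mc I(\xi)=\int_\T\Big(\tfrac c2u_\xi^2-cF(u)+u_\xi J_\xi+mJ\Big)=\int_\T\Big(\tfrac c2k^2u_\tau^2-cF(u)-\tfrac1{2c}J_\xi^2+mJ\Big).
\end{equation}
Averaging the identity $\mc D(\frac12u_\xi^2-F)=(u_\xi J_\xi+mJ)_\xi-J^2$ over $\T$ gives $\mc I'=\int_\T J^2$.

If $J\equiv0$ on the whole cylinder, then $u=\bar u(\xi+\tau/k)$. The function $m$ is then constant, hence zero by symmetry, so that
\begin{equation}\label{e:steady}
\bar u''+F'(\bar u)=0,\qquad \bar u(\cdot+\pi/k)=-\bar u .
\end{equation}

By the \emph{limit equation} we mean \eqref{e:trunc} with $g=\chi=0$, $\mu=\mu_*$, and the symmetry in \eqref{e:mtw}. For this equation, solutions of \eqref{e:steady} have $|\bar u|<1$ and solve $\bar u''+\bar u-\bar u^3=0$. The period of this oscillator increases from $2\pi$ to $\infty$, with positive derivative, as a function of the amplitude. Since $\frac13<k_*<1$, the solutions of \eqref{e:steady} are $0$ and the translates of one function $\bar u_*$, of minimal period $2\pi/k_*$.

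\begin{Lemma}\label{l:amp}
Every bounded solution of the limit equation satisfies $|u|\le1.222$.
\end{Lemma}

\begin{proof}
Since $\mc I$ is bounded and monotone, $J\in L^2$, and limits of translates as $\xi\to\pm\infty$ solve \eqref{e:steady}. For such a limit, $\int_\T u_\xi^2=\int_\T(u^2-u^4)$. Hence $\mc I=-\frac c4\int_\T u^4$, and Wirtinger's inequality gives $\int_\T u^4\le(1-k^2)\int_\T u^2$. So $\int_\T u^4\le(1-k^2)^2$, and
\[
\mc J:=\int_\R\int_\T J^2\le\tfrac14c_*(1-k_*^2)^2<0.0695 .
\]

In this proof, $\|\cdot\|$ is the $L^2(\R)$ norm at fixed $t=\tau/\omega$. These norms have period $T=\pi/\omega_*<2.53$. Differentiating \eqref{e:mJ} gives a linear parabolic equation for $J$. Thus all derivatives of $J$ lie in $L^2$, and
\begin{equation}\label{e:Jen}
\tfrac12\tfrac{d}{dt}\|J\|^2+\int h'(u)J_\xi^2=\|J_\xi\|^2-\|J_{\xi\xi}\|^2\le\tfrac14\|J\|^2 .
\end{equation}
In particular $\|J(t-t')\|^2\ge\re^{-t'/2}\|J(t)\|^2$ for $t'\ge0$. Averaging over $t'\in(0,T)$ gives $\|J(t)\|^2\le1.77\mc J$, so $\|J(t)\|<0.351$.

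Averaging \eqref{e:Jen} shows that the time average of $\|h'J_\xi\|^2$ is at most $K\mc J/4$. It also shows that the average of $\|J_{\xi\xi}\|^2$ is at most that of $\|J_\xi\|^2$. So the average of $\|J+J_{\xi\xi}\|^2$ is at most $\mc J$.

Since $m(t-T)=-m(t)$, equation \eqref{e:mJ} gives
\begin{equation}\label{e:m}
m(t)=\frac12\int_{t-T}^t\big(cJ+h'J_\xi-(J+J_{\xi\xi})_\xi\big)\,dt' .
\end{equation}
Thus $m(t)\in L^2$. Pairing \eqref{e:m} with $m(t)$ and integrating the last term by parts, we obtain
\[
\|m(t)\|^2\le\tfrac T2\sqrt{\mc J}\,\Big(\big(c_*+\tfrac12\sqrt K\big)\|m(t)\|+\|J(t)\|\Big)\le0.9\,\|m(t)\|+0.12 .
\]
Hence $\|m\|<1.02$, and $\sup m^2\le\|m\|\,\|J\|<0.36$. Wherever $u\ge1.222$, it follows that
\[
u_{\xi\xi}=h(u)-u-m\ge1.222^3-1.222-0.6>0.002 .
\]
A bounded function with this property cannot exceed $1.222$. The lower bound follows by symmetry.
\end{proof}

By \eqref{e:bdd} and (R), translates $u(\cdot+\xi_0,\cdot)$ of our solutions with $\xi_0\le L/2$ subconverge locally uniformly, as $L\to\infty$, to bounded solutions of the limit equation. For $\xi\ge L/2$, $u$ is exponentially small. Hence $|u|\le1.223$ for large $L$. It follows that $3z^2+g'(z)+\chi(\xi)<4.5$ whenever $|z|\le|u(\xi,\tau)|$. The truncation is therefore inactive, and \emph{$u$ solves \eqref{e:mtw}}.

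\subsection{The pattern in the wake}\label{ss:wake}

\begin{Lemma}\label{l:lower}
There is $c_1>0$ such that, for each $\epsilon>0$ and large $L$, we have $[u]_\xi\ge c_1$ for all $\xi\le-\epsilon L$.
\end{Lemma}

\begin{proof}
Since $\frac13<k<1$, no $d_\ell$ with odd $\ell$ vanishes on the imaginary axis. As $u$ is bounded, $u=Mh$, where $M$ has symbol $\nu^2/d_\ell$ on this axis and satisfies (M).

Let $\epsilon_1$ be a small constant, and suppose that $[u]_\xi\le\epsilon_1$ for all $\xi\ge-\epsilon L/2$. Then $|h|\le C\epsilon_1^2|u|+C\re^{-\eta L}$ in this region, and $|h|\le C$ elsewhere. By (M), the finite quantity
\[
S=\sup_j\ [u]_j\Big/\big(\re^{-\beta_0(j+\epsilon L/2)/2}+\re^{-\eta L}\big)
\]
satisfies $S\le C+C\epsilon_1^2S$, so $S\le 2C$. Then $v\to0$ in $L^2((0,\epsilon'L)\times\T)$ for small $\epsilon'>0$, which contradicts \eqref{e:close}. Hence there is $\xi_0\in[-\epsilon L/2,C]$ with $[u]_{\xi_0}=\epsilon_1$.

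There are constants $R,c'>0$ such that $\int_{|\xi-\xi_0|<R}\int_\T J^2\ge c'$ for large $L$. Otherwise, translates would converge to a solution of the limit equation with $J\equiv0$ and $[u]_0=\epsilon_1$. For small $\epsilon_1$, neither $0$ nor $\bar u_*$ has this property.

Average the first expression in \eqref{e:I} against a fixed bump function centered at $\xi$, and integrate $u_\xi J_\xi$ by parts. By (R), the result has modulus at most $C[u]_\xi^2$. At $\xi=L/2$ it is therefore $o(1)$. Since $\mc I'=\int_\T J^2$, it is at most $-c'/2$ for $\xi\le\xi_0-R-1$. This proves the lemma.
\end{proof}

\begin{Proposition}\label{p:wake}
For large $L$, the solution $u$ is a steep front.
\end{Proposition}

\begin{proof}
Since $\mc I$ is bounded and monotone, limits of translates of $u$ as $\xi\to-\infty$ solve \eqref{e:steady}. By Lemma \ref{l:lower}, they are close to translates of $\bar u_*$ when $L$ is large. The period of the oscillator $\bar u''+f(\bar u)=0$ at amplitude $z$ is
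\[
4z\int_0^1\big(2F(z)-2F(zy)\big)^{-1/2}dy .
\]
Since $|g(z)|+|zg'(z)|\le3\delta$, this function converges in $C^1_{\rm loc}(0,1)$ as $\delta\to0$. So its derivative is positive near the amplitude of $\bar u_*$. All the limits are therefore translates of one function $u_\rp$ of minimal period $2\pi/k$, and the linearization of \eqref{e:steady} at $u_\rp$ has kernel spanned by $u_\rp'$.

In the rest of the proof, constants may depend on the solution. Let $\varrho=[J]_\xi$, with $\xi\ll0$. By parabolic regularity, $J$ and its derivatives are $O(\varrho)$ at $\xi$. So is $m$, by \eqref{e:m}, which holds here with $T=\pi/\omega$. Using $\mc Du=J_\xi$, we get
\[
k^2u_{\tau\tau}+f(u)=O(\varrho).
\]
By the statement on the kernel, $u(\xi,\cdot)$ is within $O(\varrho)$, in $H^2(\T)$, of a translate of $u_\rp(\cdot/k)$. These translates are critical points of $\int_\T(\frac12k^2u_\tau^2-F(u))$. The second expression in \eqref{e:I} now gives
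\[
0\le\mc I(\xi)-\mc I(-\infty)\le C\varrho^2=C\big(\mc I(\xi+2)-\mc I(\xi-2)\big).
\]
Hence $\mc I-\mc I(-\infty)$ decays exponentially, and so do $\varrho$ and $\mc Du$. Integrating $\mc Du$ along the lines $\xi+\tau/k=\mathrm{const}$ gives exponential convergence to a single translate of $u_\rp$.
\end{proof}

This proves the existence statements in Theorems \ref{t:1} and \ref{t:2}.

\subsection{Uniqueness and nondegeneracy}\label{ss:nd}

From now on $n=1$, and $(v,\mu)$ is a solution from Proposition \ref{p:ex}.

\begin{Lemma}\label{l:conf}
Let $\tilde v\in\mc H$ satisfy $|\tilde v|\le C$, and put $\tilde u=\re^{-\eta\xi}\tilde v$. Then the difference quotients
\[
b=\int_0^1\p_uh\big(\xi,u+z(\tilde u-u)\big)\,dz
\]
form a confining family.
\end{Lemma}

\begin{proof}
We begin with (B2). For $\xi\ge(1+\epsilon)L$, either $\chi=2$ or $|u|,|\tilde u|\le\delta$. So $b\ge\theta/4$ there. For $\xi\le-\epsilon L$, Lemma \ref{l:lower} and \eqref{e:bdd} show that $|u|\ge c_1/4$ on a subset of $I\times\T$ whose measure is bounded below. On that subset, at least a third of the segment from $u$ to $\tilde u$ lies outside $(-c_1/8,c_1/8)$. So $b$ is bounded below there.

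For (B1), let $\epsilon L\le\xi\le(1-\epsilon)L$. The difference quotient of $g$ is at most $8\delta/|u|$: use $|g|\le2\delta$ if $|u-\tilde u|\ge|u|/2$, and the bound on $g'$ otherwise. Hence
\[
b\le C\re^{-2\eta\epsilon L}+8\re^{-\eta\epsilon L}/|v| .
\]
It therefore suffices to show that $\{|v|\le L^{-4}\}$ has measure $o(1/L)$ in this region.

We have $v^\perp=-P_\mu^{-1}(\re^{\eta\xi}h)^\perp$, and (M) applies to the symbols $1/p_\ell$ with $\ell\ge3$. The source is bounded, and is at most $C\re^{-2\eta\xi}+2\re^{\eta(\xi-L)}$ on $(0,L)$. So $v^\perp$ is exponentially small in $L^2$ of our region. By Chebyshev's inequality, $\{|v^\perp|>L^{-4}\}$ has exponentially small measure there. By \eqref{e:close}, $|v_1|\ge c_\epsilon L^{-1/2}$. Hence $\{|2\rre(v_1\re^{\ri\tau})|\le2L^{-4}\}$ has measure $O(L\cdot L^{-7/2})$.
\end{proof}

Let $\tilde\mu$ correspond to $\tilde\lambda$, and put $z=\tilde\lambda-\lambda$. The symbol of $L^2(P_{\tilde\mu}-P_\mu)$ is real-linear in $z$. It equals $z+O(|z||s-\kappa|)$ for $\ell=1$, and is $O(|z||p_\ell|)$ for $\ell\ge3$. By \eqref{e:close},
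\[
L^2(P_{\tilde\mu}-P_\mu)v=\mc R^*(ze_1)+o(|z|).
\]
Proposition \ref{p:border} thus remains true if $\mc R^*(ze_1)$ is replaced by $L^2(P_{\tilde\mu}-P_\mu)v$. Call the resulting operator $\mc B'$. For $\tilde v\in\mc Y$ and $b$ as in Lemma \ref{l:conf}, we have
\begin{equation}\label{e:diff}
\mc F(\tilde v,\tilde\mu)=(P_{\tilde\mu}+b)(\tilde v-v)+(P_{\tilde\mu}-P_\mu)v .
\end{equation}
If $|\tilde\lambda-\lambda_1|\le1$, we conclude that
\begin{equation}\label{e:stab}
\|\tilde v-v\|_{\mc Y}+|\tilde\lambda-\lambda|\le C\big(L^2\|\mc F(\tilde v,\tilde\mu)\|+|N\tilde v-1|\big).
\end{equation}

By (R), every solution in $\mc C$ satisfies $|\tilde v|\le C$. So \eqref{e:stab} shows that the solution in $\mc C$ with $Nv=1$ is unique. If $X_j\to X$, where $X=\infty$ is allowed when $\delta>0$, then weak limits of the corresponding solutions are normalized solutions for $X$. Uniqueness gives continuity of $\mu(X)$. This proves Theorem \ref{t:2}(i).

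Now let $X=\infty$, $P=P_{\mu_\rp}$ and $b_0=h'(u)$. Taking $\tilde v=v$ in Lemma \ref{l:conf} shows that $\mc B'$ is invertible for $b=b_0$. It borders $L^2(P+b_0)$ by two real rows and columns. So $P+b_0$ is Fredholm of index zero, with kernel of dimension at most two.

The kernel contains $\re^{\eta\xi}u_\xi$ and $\re^{\eta\xi}u_\tau$, which lie in $\mc H$ by interior estimates. They are linearly independent. Otherwise $u$ would be constant along a family of parallel lines, and would vanish by decay or by symmetry. So the kernel and the cokernel have dimension two. Surjectivity of $\mc B'$ shows that the parameter derivatives span a complement to the range. This completes the proof of Theorem \ref{t:1}.

\subsection{Leading order expansion of the bifurcation curve}\label{ss:spiral}

In this section $v=\re^{\eta\xi}u$ is the free front, $v_X$ is the trigger front, and $\Psi=\ker(P^*+b_0)$.

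By \eqref{e:GY}, there is an absolute constant $\beta\in(0,\eta)$ such that the double root $\nu_*$ of $d_1$ is the only root of any $d_\ell(\cdot\,;\mu_*)$, with $\ell>0$ odd, in the strip $|\rre\nu+\eta|\le\beta$. On the boundary of this strip, $|p_\ell|\ge2c_2>0$ for $\mu$ near $\mu_*$. Take $\theta<c_2$ small, and then $\delta$ small. By Rouch\'e's theorem, the symbol of $P+\theta_0$ has exactly two zeros in the strip, both with $\ell=1$. By \eqref{e:taylor} they are
\[
\nu_{\rss}=\nu_*-\sqrt{\theta_0/D}+O(\theta),\qquad \nu_{\rsu}=\nu_*+\sqrt{\theta_0/D}+O(\theta).
\]
Thus $\rim\Delta\nu\ne0$. The numbers $\gamma_\rss=-\eta-\rre\nu_\rss$ and $\gamma_\rsu=\eta+\rre\nu_\rsu$ are positive, with sum less than $\beta$. We write
\[
E_j[z]=z\re^{(\nu_j+\eta)\xi+\ri\tau}+\cc\quad(j=\rss,\rsu),\qquad \varepsilon_X=|\re^{\Delta\nu X}|=\re^{-(\gamma_\rss+\gamma_\rsu)X}.
\]

Since $h(u)-\theta_0u=O(u^3)$, the function $(P+\theta_0)v$ lies in $L^2$ with weight $1+\re^{\beta\xi}$. Shifting the Fourier contour across $\nu_\rss$ gives
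\[
v=E_\rss[\alpha]+v^\sharp,\qquad \re^{\beta\xi}v^\sharp\in L^2,
\]
for some $\alpha\in\C$.

\begin{Lemma}\label{l:lead}
For small $\delta$ we have $\alpha\ne0$, and the real bilinear form $(z,\psi)\mapsto\langle(b_0-\theta_0)E_\rsu[z],\psi\rangle$ on $\C\times\Psi$ is nondegenerate.
\end{Lemma}

\begin{proof}
By \eqref{e:bdd}, both $h(u)/u$ and $b_0$ are at most $\theta+C\min\{1,\re^{-2\eta\xi}\}$, with $C$ independent of $\delta$. If $\alpha=0$, then $\re^{\beta\xi}v\in L^2$. Plancherel's theorem on the line $\rre\nu=-\eta-\beta$ then gives
\[
2c_2\|\re^{\beta\xi}v\|\le\|\re^{\beta\xi}Pv\|\le\theta\|\re^{\beta\xi}v\|+C\|v\| .
\]
So $\|\re^{\beta\xi}v\|$ is bounded as $L\to\infty$, which contradicts \eqref{e:close}.

Suppose next that the form vanishes for some $\psi\in\Psi$ with $\|\psi\|=1$ and all $z$. We have $(P^*+\theta_0)\psi=-(b_0-\theta_0)\psi$, and the right-hand side lies in $L^2$ with weight $1+\re^{\beta\xi}$. In passing to the weight $\re^{\beta\xi}$, the contour meets only the simple pole that corresponds to $\nu_\rsu$. Its residue is a multiple of $\int\re^{(\bar\nu_\rsu+\eta)\xi}((b_0-\theta_0)\psi)_1\,d\xi$, which vanishes by assumption. So $\re^{\beta\xi}\psi\in L^2$, and as before $\|\re^{\beta\xi}\psi\|\le C$. If this happened along a sequence $\delta\to0$, Lemma \ref{l:comp} would give $\mc R\psi\to A$, with $\|A\|=1$ and $A$ supported in $[0,1]$. The weighted bound forces $A=0$ on $y>0$, a contradiction.
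\end{proof}

We now fix $g$ and let $X\to\infty$. Constants may depend on $g$. The next lemma computes the reflection of the tail of the front at the trigger.

\begin{Lemma}\label{l:refl}
There are $\rho\ne0$ and $R_X\in\mc Y$ with $(P+\theta_0+\chi)R_X=-\chi E_\rss[\alpha]$, such that
\[
|R_X|\le C\re^{-\gamma_\rss X}\min\{1,\re^{\gamma_\rsu(\xi-X)}\},\qquad R_X=E_\rsu[\alpha\rho\,\re^{\Delta\nu X}]+o(\varepsilon_X)\quad\text{for each fixed }\xi .
\]
\end{Lemma}

\begin{proof}
Let $d^-=d_1(\cdot\,;\mu_\rp)-\theta_0\nu^2$ and $d^+=d^--2\nu^2$. These quartics have no common root. By \eqref{e:pos}, both have positive real part on $\rre\nu=-\eta$. By the argument principle, each has two roots on either side of this line. Let $Q$ be the monic cubic whose roots are the two right roots of $d^+$ and the left root of $d^-$ other than $\nu_\rss$. Define
\[
\phi(\zeta)=\frac1{2\pi\ri}\oint\frac{Q(\nu)}{d^\pm(\nu)}\re^{\nu\zeta}d\nu\qquad\text{for }\pm\zeta>0,
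\]
where the contour encloses all roots. The distribution $d^\pm(\p_\zeta)(\phi\mathbf 1_{\pm\zeta>0})$ equals $\pm Q(\p_\zeta)$ applied to the Dirac mass. Adding the two identities gives $d^-(\p_\zeta)\phi=(2\phi\mathbf 1_{\zeta>0})''$.

For $\zeta>0$, only the left roots of $d^+$ contribute to $\phi$. For $\zeta<0$, only $\nu_\rss$, $\nu_\rsu$ and one root with $\rre\nu>-\eta+\beta$ contribute. The coefficients $\phi_j=Q(\nu_j)/(d^-)'(\nu_j)$, for $j=\rss,\rsu$, are nonzero. The lemma holds with $\rho=\phi_\rsu/\phi_\rss$ and
\[
R_X=\alpha\,\re^{\nu_\rss X}\,\re^{\eta\xi+\ri\tau}\Big(\phi(\xi-X)/\phi_\rss-\re^{\nu_\rss(\xi-X)}\Big)+\cc\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}(ii)]
Use $\tilde v=v+R_X$ as an approximate solution of the triggered problem. Its residual is
\[
\mc F(\tilde v,\mu_\rp)=(\tilde b-\theta_0)R_X+\chi v^\sharp,
\]
where $\tilde b$ is the difference quotient of the untriggered $h$ between $u$ and $\tilde u$. We have $|\tilde b-\theta_0|\le C\min\{1,\re^{-2\eta\xi}\}$, and $\tilde b\to b_0$ pointwise. Also $|R_X|\le C\varepsilon_X\re^{\gamma_\rsu\xi}$ and $\|\chi v^\sharp\|\le C\re^{-\beta X}=o(\varepsilon_X)$. By dominated convergence,
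\[
\mc F(\tilde v,\mu_\rp)=(b_0-\theta_0)E_\rsu[\alpha\rho\,\re^{\Delta\nu X}]+o(\varepsilon_X)\quad\text{in }\mc H .
\]
Moreover $N\tilde v-1=O(\varepsilon_X)$, and $|\tilde v|\le\sup|v|+1$ for large $X$. So \eqref{e:stab}, applied at the trigger front, gives
\[
\|\tilde v-v_X\|_{\mc Y}+|\mu(X)-\mu_\rp|=O(\varepsilon_X).
\]

Pair the corresponding identity \eqref{e:diff} with $\psi\in\Psi$. Its potential $b$ tends to $b_0$ boundedly and locally in measure. Therefore
\[
\langle(P+b)(\tilde v-v_X),\psi\rangle=\langle\tilde v-v_X,(b-b_0)\psi\rangle=o(\varepsilon_X).
\]
Since $v_X\to v$ in $\mc Y$, we arrive at the bifurcation equation
\[
\big\langle(P_{\mu_\rp}-P_{\mu(X)})v,\psi\big\rangle=\big\langle(b_0-\theta_0)E_\rsu[\alpha\rho\,\re^{\Delta\nu X}],\psi\big\rangle+o(\varepsilon_X),\qquad\psi\in\Psi .
\]
The left side is a nondegenerate bilinear form in $\mu(X)-\mu_\rp$ and $\psi$, by Theorem \ref{t:1}. The main term on the right is a nondegenerate bilinear form in $\re^{\Delta\nu X}$ and $\psi$, by Lemmas \ref{l:lead} and \ref{l:refl}. Solving for $\mu(X)-\mu_\rp$ proves the claim.
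\end{proof}

\subsection{Spreading from steep initial data}\label{ss:ivp}

We prove Theorem \ref{t:3}. Here $h(u)=u\min\{u^2,4\}+g(u)$, so that $0\le h(u)/u\le5$, and norms are taken in $L^2(\R)$. Since $h$ is globally Lipschitz, there is a unique global solution with $\re^{\eta x}u\in C([0,\infty),L^2)\cap L^2_{\rm loc}([0,\infty),H^2)$.

Let $w=-\int_x^\infty u$. As long as $w\ne0$, define the position of the front by $\sigma(t)=\eta^{-1}\log\|\re^{\eta x}w\|$. In the frame $\xi=x-\sigma(t)$, put
\[
W=\re^{\eta\xi}w,\qquad V=\re^{\eta\xi}u=(\p_\xi-\eta)W,\qquad H=\re^{\eta\xi}h(u).
\]
Then $\|W\|=1$ and
\begin{equation}\label{e:W}
W_t=\big(\ri\omega_*-d_1(\p_\xi-\eta;\mu_*)\big)W+(\p_\xi-\eta)H+(\dot\sigma-c_*)V .
\end{equation}
Let $\mc S=\p_\xi^2+\kappa^2$. Pairing \eqref{e:W} with $W$ and using \eqref{e:GY}, we find for almost every $t$ that
\begin{equation}\label{e:speed}
\dot\sigma=c_*-\frac{\Gamma}{\eta L^2},\qquad \Gamma:=L^2\big(\|\mc SW\|^2+\langle H,(\p_\xi+\eta)W\rangle\big).
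\end{equation}
Let $W^+$ be the positive-frequency part of $W$, and let $A(y)=\sqrt{2L}\,\re^{-\ri\kappa Ly}W^+(Ly)$. Then $\|A\|=1$. Put $\Gamma_1=4\kappa^2\pi^2$.

\begin{Lemma}\label{l:static}
For each $\epsilon>0$ and large $L$, every real $W\in H^2$ with $\|W\|=1$ satisfies
\[
\|A'\|^2\le C\Gamma,\qquad \Gamma\ge\Gamma_1\Big(4-3\Big|\int Ae_1\Big|^2\Big)-\epsilon,\qquad |A(0)|+|A(1)|\le\epsilon(1+\Gamma).
\]
\end{Lemma}

\begin{proof}
With $q=\kappa^2+\eta^2$, we have the identity
\[
(\p_\xi+\eta)W=\frac1{2q}V+\frac{2\eta}q\mc SW-\frac{2\eta}q\re^{\eta\xi}u_\xi .
\]
Also $-\langle H,\re^{\eta\xi}u_\xi\rangle=2\eta\int\re^{2\eta\xi}\int_0^uh\ge0$, and $\|H\|^2\le5\langle H,V\rangle$. Completing the square gives
\begin{equation}\label{e:square}
L^{-2}\Gamma\ge\Big\|\mc SW+\frac\eta qH\Big\|^2+\frac{q-10\eta^2}{2q^2}\langle H,V\rangle,
\end{equation}
where $q-10\eta^2=\frac12-6\eta^2>0$. Hence $\|\mc SW\|^2+\langle H,V\rangle\le C\Gamma L^{-2}$. The first claim follows, because $|s^2-\kappa^2|\ge\kappa|s-\kappa|$ for $s\ge0$.

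Since $\sup|A|^2\le\|A'\|$, the other two claims hold when $\Gamma$ is large. It remains to consider a sequence with $L\to\infty$ and $\Gamma$ bounded. Then $A$ and $V$ are bounded in $H^1$, and so $|u|\le C\re^{-\eta\xi}$.

Fix $\epsilon'>0$. We have $\frac\theta4V^2\le HV$ for $\xi>(1+\epsilon')L$, and $\frac\theta4V^2\le HV+\re^{2\eta\xi}$ for $\xi<-\epsilon'L$. For a half-line $I$, integrating the oscillatory term by parts gives $\int_{LI}V^2=q\int_I|A|^2+O(1/L)$. So $A\to0$ in $L^2$ outside $(-\epsilon',1+\epsilon')$. A subsequence thus converges, in $L^2$ and uniformly, to some $A_\infty\in H_0^1(0,1)$ of norm one. This gives the third claim.

On $(\epsilon'L,(1-\epsilon')L)$, the function $H$ is exponentially small. Test $L(\mc SW+\frac\eta qH)$ with $(2L)^{-1/2}\varphi(\xi/L)\re^{\ri\kappa\xi}+\cc$, where $\varphi\in C_c^\infty(0,1)$. The limit is $\rre\int2\ri\kappa A_\infty'\bar\varphi$. By \eqref{e:square}, $\liminf\Gamma\ge4\kappa^2\|A_\infty'\|^2$. Expanding $A_\infty$ in the $e_j$ gives the second claim.
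\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
By \eqref{e:exp}, $c_\rp=c_*-\Gamma_1/(\eta L^2)+o(L^{-2})$. It suffices to prove the theorem with $C\epsilon$ in place of $\epsilon$.

Lemma \ref{l:static} gives $\Gamma\ge\Gamma_1-\epsilon$ at almost all times. Parabolic smoothing gives $|u(x,t+1)|\le C\re^{-\eta(x-\sigma(t))}$. Together with \eqref{e:speed}, this proves the first assertion.

For the second, fix a real $\varphi\in C_c^\infty(0,1)$ with $\|\varphi-e_1\|_{H^1}<\epsilon$, and set
\[
Z(t)=\sqrt{2/L}\int W\re^{-\ri\kappa\xi}\varphi(\xi/L)\,d\xi=\int A\varphi\,dy+o(1).
\]
We compute $\dot Z$ from the three terms of \eqref{e:W}, moving all derivatives onto the test function.
\begin{itemize}
\item The first contributes $\ri\omega_*Z+L^{-2}(4\kappa^2+12\ri\eta\kappa)\int A\varphi''+O(L^{-3})$. By Lemma \ref{l:static},
\[
\int A\varphi''=-\int_0^1A'e_1'+O(\epsilon\|A'\|)=-\pi^2Z+O(\epsilon)(1+\Gamma).
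\]
\item The second is $(1+\Gamma)$ times an exponentially small quantity, because $|H|\le2\re^{-\eta\xi}V^2+2\re^{\eta(\xi-L)}$ and $\|V\|^2\le C(1+\Gamma)$.
\item The third contributes $-\Gamma(\eta L^2)^{-1}(\nu_*Z+O(1/L))$.
\end{itemize}
Since $\rre\nu_*=-\eta$, for large $L$ and $Z\ne0$ we obtain
\begin{equation}\label{e:Z}
L^2\frac{d}{dt}|Z|=(\Gamma-\Gamma_1)|Z|+O(\epsilon)(1+\Gamma).
\end{equation}

Let $\mc U$ be the open set of nonzero initial data with $|\int Ae_1|>\frac12$. It contains the derivative of the compactly supported function $\sqrt{2/L}\,\re^{-\eta x}\varphi(x/L)\cos\kappa x$. If $\frac14\le|Z|\le\frac12$, then $\Gamma\ge3\Gamma_1$ by Lemma \ref{l:static}, and the right side of \eqref{e:Z} is positive. So solutions starting in $\mc U$ keep $\frac13\le|Z|\le2$. Dividing \eqref{e:Z} by $|Z|$ and integrating gives
\[
\int_0^t\Gamma\le(\Gamma_1+C\epsilon)\,t+CL^2 .
\]
By \eqref{e:speed}, $\sigma$ stays finite and $\sigma(t)\ge\sigma(0)+(c_\rp-C\epsilon L^{-2})t-C$.

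Finally, $|Z|\ge\frac13$ implies that $|w|\ge c_L>0$ at some $\xi\in[0,L]$, with $c_L$ independent of $t$. Choose $R>L$ with $\re^{-\eta R}\le c_L/2$. Since $\|W\|=1$, we have $|w|\le c_L/2$ at some $\xi\in[R,R+1]$. Hence $\sup_{x\ge\sigma(t)}|u|\ge c_L/(2R+2)$ for all $t>0$.
\end{proof}

\section{Discussion}\label{s:dis}

\subsection{Application of results}

\paragraph{Pushed trigger fronts}
For the nonlinearities of Theorem \ref{t:2}(ii), the scenario of \cite{GS16} holds unconditionally. We did not use the abstract theorem of that paper, but its main hypotheses have counterparts here, within the symmetry class of \eqref{e:mtw}. The intersection and Melnikov conditions correspond to Theorem \ref{t:1}. Generic decay of the front and of the adjoint solutions is Lemma \ref{l:lead}. The inclination condition corresponds to $\rho\ne0$ in Lemma \ref{l:refl}.

\paragraph{The standard equation}
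For $f(u)=u-u^3$, Theorem \ref{t:2}(i) applies with $\delta=0$ and $L=X$. Since $c(X)$ is continuous and tends to $c_*$ from below, trigger fronts exist for every speed slightly below $c_\rlin=c_*$. Eliminating $L$ from \eqref{e:exp} gives the selected wavenumber,
\[
k=k_*+\frac{\kappa+3\eta^2/\kappa-k_*}{c_*}\,(c-c_*)+o(|c-c_*|),
\]
with slope approximately $0.197$. This is the Cahn--Hilliard analogue of the leading order result in \cite{GS14}.

\subsection{Other nonlinearities}
Our construction needs a long range of amplitudes on which $f(u)/u$ is close to its maximum. The nonlinearity $u+\gamma u^3-u^5$ has no such range when $\gamma$ is of order one or larger, and the existence of its pushed front remains open. Theorem \ref{t:3} applies to the untruncated cubic for any solution that stays in $[-2,2]$. We have not proved such a bound for general solutions.

\subsection{Stability of pushed fronts}
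Theorem \ref{t:3} determines the spreading speed up to $o(L^{-2})$, but it does not give convergence to the front. Lemma \ref{l:sector} controls only odd multiples of the frequency $\omega$. Inequality \eqref{e:square} controls all frequencies, but uses a primitive of $h$ and so does not pass to the linearization. Any stability statement would have to be made in a weighted norm, since the pattern in the wake eventually coarsens \cite{Sch}. We expect the front with $n=1$ to be stable in that sense, and those with $n\ge2$ to be unstable.

\end{document}
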